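\documentclass{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Lsf}{\mathsf{L}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Brk}{\mathcal{B}^{\mathrm{rk}}}
\newcommand{\dB}{\widehat{d_B}}
\newcommand{\coef}[1]{\langle #1\rangle}

\title[Bottleneck stability of the rank exact decomposition]
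{A short proof of the bottleneck stability\\ of the rank exact decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank exact decomposition of a multi-parameter persistence module is the
signed barcode read off from its minimal resolution by hook modules. Botnan,
Oppermann, Oudot, and Scoccola proved that it is stable in the signed
bottleneck dissimilarity, with constant $(2n-1)^2$ in the case of $n$
parameters. Their proof rests on a computation of the global dimension of the
rank exact structure and on a stability theorem for hook-decomposable modules.
We give a short proof that invokes neither. We lift an interleaving to an
operator on resolutions whose square is the shift morphism, and we apply
Hall's theorem to the matrix of this operator. The argument gives the constant
$2n+1$. Combined with the known bound on the global dimension, which we reprove
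in an appendix, it gives the constant $2n-1$, and this is optimal for $n\le 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and objectives}

A persistence module in one parameter is described by its barcode, and modules
that are close in the interleaving distance have barcodes that are close in
the bottleneck distance. In several parameters, modules need not decompose
into intervals. One substitute is to resolve a module by interval modules of a
fixed kind, and to record the summands of the resolution, with signs given by
the parity of their homological degree. Free resolutions lead in this way to
the multigraded Betti numbers. The resolutions by hook modules introduced by
Botnan, Oppermann, and Oudot \cite{BOO} lead to the rank exact decomposition,
which determines the rank invariant.

Oudot and Scoccola \cite{OS} proved that the first of these signed barcodes is
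bottleneck stable, and Botnan, Oppermann, Oudot, and Scoccola \cite{BOOS}
proved the same for the second. The proof in \cite{BOOS}, the only one we know
of, has three parts:
\begin{enumerate}
\item a persistent form of Schanuel's lemma, following \cite{OS};
\item a stability theorem for hook-decomposable modules, obtained by adapting
Bjerkevik's proof for rectangles and by quoting his theorem for free modules
\cite{Bje};
\item the bound $2n-2$ on the global dimension of the rank exact structure,
obtained through the homological algebra of a quotient of the incidence
algebra of a lattice of pairs.
\end{enumerate}
The third part is the longest. In related work, Berkouk \cite{Ber} lifts
interleavings to the homotopy category, and Chach\'olski, Guidolin, Ren,
Scolamiero, and Tombari \cite{CGRST} compute relative Betti numbers by means of
Koszul complexes. Asashiba and Patel \cite{AP} prove a stability theorem for
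resolutions over finite metric posets. Their matchings allow contractible
complexes to be added, whereas here only the bars of the two given resolutions
may be used.

Our objective is a short and self-contained proof of the theorem of
\cite{BOOS}, in which the third part is not needed at all.

\subsection{Mathematical framework and contributions}

Definitions are collected in Section~\ref{sec:background}. We write $d_I$ for
the interleaving distance, $\Brk_\pm(M)$ for the rank exact decomposition of a
finitely presentable (\emph{fp}) module $M$ over $\R^n$, and $\dB$ for the
signed bottleneck dissimilarity. The theorem we reprove is
\cite[Theorem~6.1]{BOOS}.

\begin{result}[Corollary~\ref{cor:main}]\label{res:main}
Let $n\ge1$. Any two fp modules $M$ and $N$ over $\R^n$ satisfy
\[
\dB\big(\Brk_\pm(M),\Brk_\pm(N)\big)\le(2n-1)^2\cdot d_I(M,N).
\]
The inequality also holds with $2n+1$ in place of $(2n-1)^2$.
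\end{result}

The global dimension enters \cite{BOOS} because Schanuel's lemma shifts the
$k$th term of each resolution by $k\epsilon$, and these shifts have to be
undone. We avoid this as follows. An $\epsilon$-interleaving lifts to an
operator $D=D_0+D_1+D_2+\cdots$ on the sum of the two resolutions, whose
square is the $2\epsilon$-shift morphism, and where $D_j$ shifts grades by
$j\epsilon$ and raises homological degree by $j-1$
(Proposition~\ref{prop:lift}). In particular, $D$ lowers homological degree by
at most one. We then order the bars by the sum of their coordinates
\emph{minus a multiple of their homological degree}. A non-zero entry of $D$
that goes upwards in this order can only join bars that are close, however
long the resolutions are, and a triangular matrix shows that there are enough
such entries to form a matching.

The two tools are borrowed. The construction of $D$ is that of the higher
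homotopies of Shamash \cite{Sha} and Eisenbud \cite[Section~7]{Eis}. The idea
of ordering bars by sums of coordinates, and of verifying Hall's condition with
a triangular matrix, is due to Bjerkevik \cite[Section~4]{Bje}. Our
contribution is to run his argument directly on resolutions, with the degree
term in the order. We prove what we need of both tools. Apart from the
definition of $\Brk_\pm$, the proof of Result~\ref{res:main} takes for granted
only Hall's theorem and, for $n=1$, the decomposition of fp modules into
intervals. It is complete at the end of Section~\ref{sec:stability}.

If one does use the global dimension, the same argument removes the square.

\begin{result}[Corollary~\ref{cor:sharp}]\label{res:sharp}
Result~\ref{res:main} holds with the constant $2n-1$.
\end{result}

This constant is optimal for $n\le2$ (Remark~\ref{rem:tight}).
Appendix~\ref{sec:appendix} contains a short proof of the bound on the global
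dimension that it requires. Our last result improves, for $n\ge3$, the constant
$n^2-1$ of \cite[Theorem~1.1]{OS}.

\begin{result}[Proposition~\ref{prop:betti}]
The signed barcode of multigraded Betti numbers is stable with constant $n+1$.
\end{result}

\section{Background and notation}\label{sec:background}

Fix a field $\kk$ and an integer $n\ge1$. Vectors are ordered coordinatewise,
a real number is added to a vector by adding it to each coordinate, and
$\Sigma(v)$ is the sum of the coordinates of $v$.

\subsection{Persistence modules and interleavings}

A \emph{module} is a functor from $\R^n$ to finite dimensional $\kk$-vector
spaces. For a real $\delta\ge0$, the shift of $M$ is $M[\delta](r)=M(r+\delta)$,
and the structure maps of $M$ give the \emph{shift morphism}
$\eta_\delta\colon M\to M[\delta]$. We leave shifts of morphisms implicit in
composites. An \emph{$\epsilon$-interleaving} is a pair
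$f\colon M\to N[\epsilon]$, $g\colon N\to M[\epsilon]$ with
$gf=\eta_{2\epsilon}$ and $fg=\eta_{2\epsilon}$, and $d_I(M,N)$ is the infimum
of the $\epsilon$ for which one exists.

\subsection{Hook modules}

Let $\Psf_a$ be the module that equals $\kk$ on $\{r\ge a\}$, with identity
structure maps, and is zero elsewhere. A module is \emph{free} if it is a
finite direct sum of modules $\Psf_a$, and \emph{fp} if it is the cokernel of a
morphism of free modules. Adjoin to $\R^n$ a top element $\infty$, with
$\infty+\delta=\infty$, $\Psf_\infty=0$, and $M(\infty)=0$. For
$a<b\in\R^n\cup\{\infty\}$, the \emph{hook module} $\Lsf_{a,b}=\Psf_a/\Psf_b$
equals $\kk$ on $\{r : r\ge a,\ r\not\ge b\}$ and is zero elsewhere. Evaluation
at the generator gives
\begin{equation}\label{eq:hom}
\Hom(\Lsf_{a,b},M)\cong\ker\big(M(a)\to M(b)\big).
\end{equation}
Thus a morphism $u\colon\Lsf_{a,b}\to\Lsf_{a',b'}[\delta]$ is determined by its
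\emph{coefficient} $\coef{u}=u_a(1)\in\Lsf_{a',b'}(a+\delta)\subseteq\kk$.

\begin{lemma}\label{lem:hooks}
Let $u\colon\Lsf_{a,b}\to\Lsf_{a',b'}[\delta]$ and
$v\colon\Lsf_{a',b'}\to\Lsf_{a'',b''}[\delta']$.
\begin{enumerate}
\item If $u\ne0$, then $a'\le a+\delta$ and $b'\le b+\delta$.
\item If $b''\not\le a+\delta+\delta'$, then $\coef{vu}=\coef{v}\coef{u}$.
\item If $\|a-a'\|_\infty\le\delta$, and either $\|b-b'\|_\infty\le\delta$ or
$b=b'=\infty$, then $\Lsf_{a,b}$ and $\Lsf_{a',b'}$ are $\delta$-interleaved.
If $\|b-a\|_\infty\le2\delta$, then $\Lsf_{a,b}$ is $\delta$-interleaved with
$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of the generator is non-zero at $a+\delta$ and vanishes at
$b+\delta$.
(2) We may assume $u,v\neq0$. Then $a'+\delta'\le a+\delta+\delta'$ both lie in
the support of $\Lsf_{a'',b''}$, so the structure map between them is the
identity, and naturality of $v$ gives $v_{a+\delta}(1)=\coef{v}$.
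(3) The inclusions $\Psf_a\subseteq\Psf_{a'}[\delta]$ and
$\Psf_{a'}\subseteq\Psf_a[\delta]$ descend to an interleaving of the quotients.
If $b\le a+2\delta$, then $\eta_{2\delta}$ vanishes on $\Lsf_{a,b}$.
\end{proof}

\subsection{The rank exact structure}

The rank invariant $\rk(M)(a,b)$, for $a\le b$, is the rank of $M(a)\to M(b)$.
A short exact sequence is \emph{rank exact} if $\rk$ is additive on it. By
\eqref{eq:hom} and a dimension count, this happens exactly when it remains
exact under $\Hom(\Lsf,-)$ for every hook module $\Lsf$. Accordingly, a
\emph{rank projective resolution} of an fp module $M$ is a complex
$\cdots\to P_1\to P_0\to M\to0$, with each $P_k$ a finite direct sum of hook
modules, that becomes exact under every such $\Hom(\Lsf,-)$.

Every fp module has a minimal rank projective resolution, which is unique up to
isomorphism, has finite length, and is no longer than any other
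\cite[Section~4]{BOO}. If $P_\bullet\to M$ is this resolution and $\B(-)$
denotes the multiset of indecomposable summands, then the \emph{rank exact
decomposition} of $M$ is
\[
\Brk_\pm(M)=\big(\B(P_{\mathrm{even}}),\,\B(P_{\mathrm{odd}})\big),
\]
where $P_{\mathrm{even}}$ and $P_{\mathrm{odd}}$ are the sums of the terms of
even and of odd degree.

Next is the usual comparison theorem. We write $d$ for all differentials, and
set $P_k=0$ for $k<0$.

\begin{lemma}\label{lem:comparison}
Let $P_\bullet\to M$ and $Q_\bullet\to N$ be rank projective resolutions, and
let $\delta\ge0$.
\begin{enumerate}
\item Every morphism $M\to N[\delta]$ lifts to a chain map
$P_\bullet\to Q_\bullet[\delta]$.
\item Let $s\ge0$ and let $e\colon P_\bullet\to Q_{\bullet+s}[\delta]$ satisfy
$de=ed$. If $s=0$, assume that $e$ lifts the zero morphism. Then $e=dh+hd$ for
some $h\colon P_\bullet\to Q_{\bullet+s+1}[\delta]$.
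\end{enumerate}
\end{lemma}

\begin{proof}
Shifts of hook modules are hook modules, so $\Hom(P_k,-)$ makes
$Q_\bullet[\delta]\to N[\delta]\to0$ exact. This lets us construct the lift in
(1) one degree at a time. For (2), suppose $h$ is defined in degrees below $k$.
On $P_k$ we have $d(e-hd)=(e-dh)d=hdd=0$; when $k=s=0$, the augmentation kills
$e$ by assumption. So $e-hd$ factors through $d$, and this defines $h$ on $P_k$.
\end{proof}

\subsection{Matchings}

A \emph{$\delta$-matching} between two multisets of indecomposable modules is a
partial bijection that pairs only $\delta$-interleaved modules and leaves out
only modules that are $\delta$-interleaved with $0$. For pairs of multisets
$\mathcal C_\pm=(\mathcal C_+,\mathcal C_-)$ and
$\mathcal D_\pm=(\mathcal D_+,\mathcal D_-)$, the \emph{signed bottleneck
dissimilarity} $\dB(\mathcal C_\pm,\mathcal D_\pm)$ is the infimum of the
$\delta$ for which there is a $\delta$-matching between the multiset unions
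$\mathcal C_+\cup\mathcal D_-$ and $\mathcal D_+\cup\mathcal C_-$.

We use Hall's theorem \cite{Hall} in the following form. Let $U$ be a set of
vertices of a finite graph, and suppose that every $S\subseteq U$ has at least
$|S|$ neighbors. Then there is an injective map sending each vertex of $U$ to
one of its neighbors.

\section{Lifting interleavings to resolutions}\label{sec:lift}

In this section and the next, $(f,g)$ is an $\epsilon$-interleaving between fp
modules $M$ and $N$, and $P_\bullet\to M$ and $Q_\bullet\to N$ are rank
projective resolutions of finite length. Let $R_k=P_k\oplus Q_k$ and
$R=\bigoplus_kR_k$. Composition makes
\[
E=\bigoplus_{j\ge0}\Hom\big(R,R[j\epsilon]\big)
\]
a graded ring, and we call $j$ the \emph{weight}. The differential $d$ has
weight $0$. The shift morphism $\eta=\eta_{2\epsilon}$ of $R$ has weight $2$,
and it is central by naturality.

\begin{proposition}\label{prop:lift}
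There is $D=\sum_jD_j\in E$ with $D^2=\eta$, whose component $D_j$ of weight $j$
sends $R_k$ to $R_{k+j-1}[j\epsilon]$, preserves $P$ and $Q$ if $j$ is even,
and exchanges them if $j$ is odd.
\end{proposition}

\begin{proof}
Let $D_0=d$. Lift $f$ and $g$ to chain maps, and let $D_1$ be $(-1)^k$ times
their sum on $R_k$. Then $D_0^2=0$ and $D_0D_1+D_1D_0=0$.

Let $j\ge2$, and suppose that $C=D_0+\dots+D_{j-1}$ has been constructed so that
$\eta-C^2$ vanishes in weights below $j$. Let $e$ be the component of
$\eta-C^2$ of weight $j$. Since $C$ commutes with $\eta-C^2$, comparing
components of weight $j$ gives $de=ed$. The map $e$ raises degree by $j-2$, and
it preserves or exchanges $P$ and $Q$ according to the parity of $j$. If $j=2$,
then $e=\eta-D_1^2$ lifts $\eta_{2\epsilon}-gf=0$ and $\eta_{2\epsilon}-fg=0$.
So Lemma~\ref{lem:comparison}(2), applied to the two blocks of $e$, gives $D_j$
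of the required form with $e=dD_j+D_jd$. Now $\eta-(C+D_j)^2$ vanishes in
weights up to $j$, and the induction continues. As the resolutions are finite,
$D_j=0$ for large $j$.
\end{proof}

\section{Bottleneck stability of the rank exact decomposition}
\label{sec:stability}

We now extract a matching from the operator $D$. The theorem has two cases,
which share one proof. For Result~\ref{res:main}, case (ii) is needed only when
$n=1$.

\begin{theorem}\label{thm:matching}
In the setting of Section~\ref{sec:lift}, suppose that either
\begin{enumerate}
\item[(i)] $c=2n+1$; or
\item[(ii)] $c=2n-1$, and both resolutions have length at most $2n-2$.
\end{enumerate}
Then there is a $c\epsilon$-matching between
$\B(P_{\mathrm{even}}\oplus Q_{\mathrm{odd}})$ and
$\B(Q_{\mathrm{even}}\oplus P_{\mathrm{odd}})$.
\end{theorem}

\begin{proof}
Decompose each $P_k$ and $Q_k$ into hook modules, and let $X$ index all the
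summands. The \emph{bar} $x\in X$ is a summand $\Lsf_{a_x,b_x}$ in homological
degree $k_x$. It is \emph{positive} if it belongs to
$P_{\mathrm{even}}\oplus Q_{\mathrm{odd}}$, and \emph{negative} otherwise.

Choose $t\in\R$ exceeding every coordinate of every $a_x$, and of every finite
$b_x$, by more than $2c\epsilon$. Let $\bar b_x=b_x$ if $b_x$ is finite and
$\bar b_x=(t,\dots,t)$ otherwise, and put $p_x=(a_x,\bar b_x)\in\R^{2n}$. Call
$x$ \emph{long} if $\|\bar b_x-a_x\|_\infty>2c\epsilon$. By
Lemma~\ref{lem:hooks}(3) and the choice of $t$, it suffices to pair bars of
opposite signs so that every long bar is paired, and each pair satisfies
$\|p_x-p_y\|_\infty\le c\epsilon$.

\medskip\noindent\textit{Step 1: the matrix.}
For $x,y\in X$, let $j=k_y-k_x+1$ and let $A_{yx}$ be the coefficient of the
component of $D_j$ from $x$ to $y$, with $A_{yx}=0$ if $j<0$. The matrix $A$
has two properties.
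\begin{enumerate}
\item[(a)] If $A_{yx}\ne0$, then $x$ and $y$ have opposite signs, $j\ge0$, and
$p_y\le p_x+j\epsilon$.
\item[(b)] Let $x,z\in X$ and $i=k_z-k_x+2$. Then $(A^2)_{zx}$ equals the entry
$I_{zx}$ of the identity matrix, unless $i\ge0$ and
$\bar b_z\le a_x+i\epsilon$.
\end{enumerate}
Property (a) follows from Proposition~\ref{prop:lift} and
Lemma~\ref{lem:hooks}(1); if $b_x=\infty$, the inequality
$\bar b_y\le\bar b_x+j\epsilon$ holds because $j\ge0$. In (b), both entries
vanish if $i<0$. If $i\ge0$ and $\bar b_z\not\le a_x+i\epsilon$, then also
$b_z\not\le a_x+i\epsilon$. By Lemma~\ref{lem:hooks}(2), $(A^2)_{zx}$ is then
the coefficient of the component of $D^2=\eta$ from $x$ to $z$ in weight $i$.
This is $0$ if $z\neq x$, and it is $1$ if $z=x$, since then $i=2$ and
$b_x\not\le a_x+2\epsilon$.

\medskip\noindent\textit{Step 2: the graph.}
Define
\[
\alpha(x)=\Sigma(p_x)-c\,k_x\,\epsilon,
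\]
and join $x$ and $y$ by an undirected edge whenever $A_{yx}\ne0$ and
$\alpha(x)\le\alpha(y)$. By (a), edges join bars of opposite signs. We claim
that every edge satisfies $\|p_x-p_y\|_\infty\le c\epsilon$.

By (a), the vector $w=p_x+j\epsilon-p_y$ is non-negative, and the inequality
$\alpha(x)\le\alpha(y)$ reads
\[
\Sigma(w)+(c-2n)\,j\epsilon\le c\epsilon .
\]
The coordinates of $p_y-p_x$ are the numbers $j\epsilon-w_l$. In case (i), the
inequality places both $j\epsilon$ and $w_l$ in $[0,c\epsilon]$. In case (ii),
it gives $w_l-j\epsilon\le c\epsilon$, while $j\epsilon-w_l\le c\epsilon$
because $j\le2n-1$. The claim follows in both cases.

\medskip\noindent\textit{Step 3: Hall's condition.}
We first show that
\begin{equation}\label{eq:triangular}
(A^2)_{zx}=I_{zx}\qquad\text{for all long bars $x,z$ with }\alpha(x)\le\alpha(z).
\end{equation}
If this fails, then $i\ge0$ and $\bar b_z\le a_x+i\epsilon$, by (b). As the bars
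are long, $\Sigma(p_z)<2\Sigma(\bar b_z)-2c\epsilon$ and
$\Sigma(p_x)>2\Sigma(a_x)+2c\epsilon$. Therefore
\[
\alpha(z)-\alpha(x)<2ni\epsilon-4c\epsilon-c(i-2)\epsilon
=\big((2n-c)\,i-2c\big)\,\epsilon\le0 .
\]
The last inequality is clear in case (i), and in case (ii) it holds because
$i\le2n\le2c$. This contradiction proves \eqref{eq:triangular}.

Now let $S$ be a set of long bars and $T$ its set of neighbors. Take $x,z\in S$
with $\alpha(x)\le\alpha(z)$. Any $y$ satisfies $\alpha(x)\le\alpha(y)$ or
$\alpha(y)\le\alpha(z)$. So if $A_{zy}A_{yx}\ne0$, then $y$ is adjacent to $x$
or to $z$, and $y\in T$. Hence
\[
\sum_{y\in T}A_{zy}A_{yx}=(A^2)_{zx}=I_{zx}.
\]
When $S$ is listed in order of increasing $\alpha$, this says that the product
of the submatrices $A_{S\times T}$ and $A_{T\times S}$ is triangular with ones
on the diagonal. It has rank $|S|$, so $|T|\ge|S|$.

\medskip\noindent\textit{Step 4: the matching.}
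Hall's theorem gives an injective map $\sigma$ sending each long bar to a
neighbor. The arrows $x\to\sigma(x)$ partition $X$ into directed cycles and
directed paths, where a path may be a single vertex. Signs alternate along
arrows, so the cycles have even length. Pair consecutive bars in each cycle,
and in each path starting from its first vertex. Only the last vertex of a path
can be left over, and it is not long because $\sigma$ is not defined on it. By
Step 2, this pairing is as required.
\end{proof}

\begin{corollary}\label{cor:main}
For all $n\geq 1$ and all fp modules $M$ and $N$ over $\R^n$,
\[
\dB\big(\Brk_\pm(M),\Brk_\pm(N)\big)\le\min\{2n+1,\,(2n-1)^2\}\cdot d_I(M,N).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:matching} to the minimal resolutions, and take the
infimum over $\epsilon$. Case (i) gives the constant $2n+1$, which is less than
$(2n-1)^2$ when $n\ge2$. When $n=1$, every fp module is a finite direct sum of
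interval modules $\Lsf_{a,b}$ \cite{ZC}. Its minimal resolution thus has length
$0$, and case (ii) gives the constant $1$.
\end{proof}

\section{Sharper constants and other exact structures}

This section records two further consequences of the argument. Neither is
needed for Result~\ref{res:main}.

\begin{corollary}\label{cor:sharp}
For all fp modules $M$ and $N$ over $\R^n$,
$\;\dB\big(\Brk_\pm(M),\Brk_\pm(N)\big)\le(2n-1)\cdot d_I(M,N)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:length}, case (ii) of Theorem~\ref{thm:matching} always
applies to minimal resolutions.
\end{proof}

\begin{remark}\label{rem:tight}
If $M$ is a finite direct sum of hook modules, then
$\Brk_\pm(M)=(\B(M),\varnothing)$. For such modules and $n=2$, it is shown in
\cite[Section~4.2]{BOOS}, using \cite[Example~5.2]{Bje}, that no constant below
$3$ is possible. For $n=1$, the modules $\Psf_0$ and $\Psf_1$ rule out any
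constant below $1$. We do not know the optimal constant for $n\ge3$.
\end{remark}

For the usual exact structure, let $\B^{\beta}_\pm(M)$ be the pair of multisets
of even and of odd summands in a minimal free resolution of $M$.

\begin{proposition}\label{prop:betti}
For all fp modules $M$ and $N$ over $\R^n$,
$\;\dB\big(\B^\beta_\pm(M),\B^\beta_\pm(N)\big)\le(n+1)\cdot d_I(M,N)$.
\end{proposition}

\begin{proof}
Minimal free resolutions are finite, and Lemma~\ref{lem:comparison} and
Proposition~\ref{prop:lift} hold for them with the same proofs. In the proof of
Theorem~\ref{thm:matching}, take $c=n+1$ and $p_x=a_x\in\R^n$, and declare every
bar long. All $b_x$ equal $\infty$, so Lemma~\ref{lem:hooks}(2) gives $A^2=I$,
and \eqref{eq:triangular} is automatic. Step 2 proceeds as in case (i), with $n$
in place of $2n$. The rest is unchanged.
\end{proof}

\appendix

\section{Proof of a result from previous work}\label{sec:appendix}

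The following is the upper bound in \cite[Theorem~5.18]{BOOS}. We use it only
for Corollary~\ref{cor:sharp}. As in \cite{BOOS,CGRST}, we pass to a poset of
pairs. There we use the birth-death spaces of McCleary and Patel \cite{MP}, to
which Hilbert's syzygy theorem applies directly.

\begin{proposition}\label{prop:length}
Every fp module $M$ over $\R^n$ has a rank projective resolution of length at
most $2n-2$.
\end{proposition}

\begin{proof}
Let $\mathcal T=[0,\infty]$. Hilbert's syzygy theorem shows that a finitely
generated submodule of a free module over $\mathcal T^m$ has a free resolution
of length at most $m-1$. Indeed, such a submodule is determined by its
restriction to a finite grid, so this is the usual statement for multigraded
modules over a polynomial ring in $m$ variables.

Write $M=F/K$ with $F$ free and $K$ finitely generated. After a translation, we
may assume that all generators have non-negative grades. Let $V$ be the vector
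space spanned by the generators of $F$, so that $K(r)\subseteq F(r)\subseteq V$.
Extend $F$ to $\mathcal T^n$ as the free module on the same generators. Extend
$K$ by setting $K(r)=V$ whenever $r$ has an infinite coordinate. Over
$\mathcal T^n\times\mathcal T^n$, put
\[
F'(r,r')=F(r),\qquad K'(r,r')=K(r'),\qquad Z=F'\cap K'.
\]
Both $F'$ and $K'$ are finitely generated submodules of the constant module $V$,
which is free. So $\pdim(F'+K')\le2n-1$. Moreover $F'$ is free, and
$\pdim K'\le n-1$ because $K'$ is pulled back from $\mathcal T^n$. The exact
sequence $0\to Z\to F'\oplus K'\to F'+K'\to0$ now shows that $Z$ has a free
resolution $Y_\bullet\to Z$ of length at most $2n-2$.

Let $Y$ be $Z$ or one of the $Y_k$, and identify $\infty$ with
$(\infty,\dots,\infty)$. The structure maps of $Y$ are injective, and we regard
them as inclusions. Define a module $HY$ over $\R^n$ by
$HY(r)=Y(r,\infty)/Y(r,r)$ for $r\ge0$, and $HY(r)=0$ otherwise. Then $HZ=M$.
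Also, $H\Psf_{(a,b)}$ equals $\kk$ on $\{r: r\ge a,\ r\not\ge b\}$ and is zero
elsewhere, so it is a hook module or zero.

For $0\le r\le r'\in\R^n$ we have $Y(r,\infty)\cap Y(r',r')=Y(r,r')$, as one
sees directly for $Z$ and for each $\Psf_{(a,b)}$. So \eqref{eq:hom} gives
natural isomorphisms
\[
\Hom(\Lsf_{r,r'},HY)\cong Y(r,r')/Y(r,r)
\qquad\text{for }0\le r<r'\in\R^n\cup\{\infty\},
\]
and the left side vanishes if $r\not\ge0$. Hence $\Hom(\Lsf_{r,r'},-)$ turns
$HY_\bullet\to M\to0$ into the quotient of an exact complex by an exact
subcomplex, which is exact. Thus $HY_\bullet\to M$ is a rank projective
resolution.
\end{proof}

\end{document}
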